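\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\title{Optimal stability rates for surface tensors\\ of $n$-dimensional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

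\begin{document}
\maketitle

\begin{abstract}
We determine how much the shapes of two convex bodies in $\R^n$ can differ if their surface tensors agree up to rank $s$. Under bounds on inradius and circumradius, the translative Hausdorff distance is at most of order $1/s$ for $n=2,3$, and at most of order $(\log s)/s$ for $n\ge4$. Examples show that both orders are optimal. The best bound available before was of order $s^{-1/(n-1)}$. As applications, we obtain the optimal rate for reconstruction from exact surface tensors, and consistency of reconstruction from noisy data under weaker conditions on the noise.
\end{abstract}

\section{Introduction}

The surface tensors of a convex body are, up to normalization, the moments of its surface area measure. Together they determine a full-dimensional body up to translation. Algorithms that recover an approximate shape from finitely many of them were given by Kousholt and Kiderlen \cite{KK} in the plane and by Kousholt \cite{Kou} in $\R^n$. The accuracy of such an algorithm is governed by a stability problem: how large can the translative Hausdorff distance $\delta^t(K,L)$ be if $K$ and $L$ have the same surface tensors up to rank $s$?

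For bodies that contain a ball of radius $r$ and lie in a concentric ball of radius $R$, it is shown in \cite[Thm.~4.5]{Kou} that $\delta^t(K,L)=O(s^{-(1-\eps)/(4n)})$ for every $\eps>0$. Better exponents follow from other results on Minkowski's problem. By Jackson's theorem, the $1$-Wasserstein distance of the two surface area measures is $O(1/s)$. The estimates of Hug and Schneider \cite{HS} and of Abdallah and M\'erigot \cite{AM} then give $O(s^{-1/n})$, and the recent theorem of B\"or\"oczky, Machado and Ramos \cite{BMR} gives $O(s^{-1/(n-1)})$. An \cite{An} carried out the last argument for the ball and the polytopes associated with spherical designs. It applies equally to general pairs, and it yields the best bound known to us. The exponent $1/(n-1)$ in \cite{BMR} is sharp, so this route leads no further.

In this paper, we find the correct order in every dimension. For $s\ge2$, let
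\begin{equation}\label{rate}
\Lambda_n(s)=\begin{cases} s^{-1}, & n=2,3,\\ s^{-1}\log s, & n\ge4.\end{cases}
\end{equation}
We prove that $\delta^t(K,L)\le C(n,r,R)\Lambda_n(s)$ (Theorem~\ref{thm_main}), which is new for all $n\ge3$. We also prove that $\Lambda_n(s)$ cannot be replaced by anything of smaller order, as soon as $R/r$ exceeds a constant depending on $n$ (Theorem~\ref{thm_lower}). Thus the exponent does not depend on the dimension, but a logarithm appears from dimension four on. A version for approximately equal data (Theorem~\ref{thm_noise}) improves the consistency results of \cite{Kou} for noisy measurements.

For the upper bound, we smooth the surface area measure at dyadic scales and follow the corresponding bodies by means of the linearized Minkowski problem. This requires estimates that are independent of the curvature of the body, and several ideas for them come from other work. The first $L^2$ estimate uses Reilly's formula as in Kolesnikov and Milman \cite{KM} and Shenfeld and van Handel \cite{SvH}. The second is a counterpart of the estimate behind the Lipschitz $L^2$ stability of Brenier potentials in \cite{OAI,LM}. To pass from $L^2$ to the supremum norm, we use partial balayage in place of a Calder\'on--Zygmund decomposition, as Ouyang, Spector and Stockdale \cite{OSS} did for Riesz transforms, and combine it with an argument of Alexandrov--Bakelman--Pucci type. For $n=3$, the logarithm is removed by a partial Legendre transform, a standard tool in two variables (see, e.g., \cite{WZ}), and a doubling of variables in the spirit of Kruzhkov \cite{Kru} and of Baernstein's star function \cite{Bae}.

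Section~\ref{sec_prelim} fixes the notation, and Section~\ref{sec_lin} contains the linear estimates. We prove the stability results in Section~\ref{sec_stab} and their optimality in Section~\ref{sec_opt}. Section~\ref{sec_rec} treats the reconstruction algorithms.

\section{Notation and preliminaries}\label{sec_prelim}

Let $n\ge2$ and $d=n-1$. We write $B^n$ for the unit ball, $\mathrm du$ for spherical Lebesgue measure, and $\vartheta(u,z)$ for the angle between $u,z\in\Sp$. The closed $t$-neighbourhood of $A\subseteq\Sp$ with respect to $\vartheta$ is $A_t$. The class $\K^n(r,R)$ consists of the convex bodies that lie between two concentric balls of radii $r<R$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $n,r,R$ and may change from line to line. We write $a\asymp b$ if $ca\le b\le Ca$.

For a convex body $K$, let $h_K$ be the support function and $S_{n-1}(K,\cdot)$ the surface area measure, see \cite{Sch}. With $\delta$ denoting the Hausdorff metric, $\delta^t(K,L)=\min_x\delta(K,L+x)$. The \emph{surface tensor} of rank $j$ is
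\[
\Phi^j_{n-1}(K)=\frac1{j!\,\omega_{j+1}}\int_{\Sp}u^j\,S_{n-1}(K,\mathrm du),
\]
where $\omega_{j+1}$ is the surface area of $B^{j+1}$. So two bodies have the same surface tensors up to rank $s$ exactly if their surface area measures agree on all polynomials of degree at most $s$. The vector $\psi^s_{n-1}(K)$ of \emph{harmonic intrinsic volumes} lists the integrals, with respect to $S_{n-1}(K,\cdot)$, of an orthonormal basis of the spherical harmonics of degree at most $s$.

By Minkowski's theorem \cite[Sec.~8.2]{Sch}, a finite measure $\mu$ on $\Sp$ with centroid $0$ that is not concentrated on a great subsphere is the surface area measure of a convex body, unique up to translation. If
\begin{equation}\label{nondeg}
\mu(\Sp)\le a\qquad\text{and}\qquad\int\IP{u}{e}^2\,\mu(\mathrm du)\ge1/a\quad\text{for all }e\in\Sp,
\end{equation}
then this body belongs to a class $\K^n(r,R)$ with $r,R$ depending only on $n$ and $a$, see \cite[Lemma~5.4]{Kou}. Conversely, by Cauchy's projection formula, the surface area measures of the bodies in $\K^n(r,R)$ satisfy \eqref{nondeg} with $a=C$. Within $\K^n(r,R)$, weak convergence of surface area measures implies convergence in $\delta^t$, by uniqueness and Blaschke's selection theorem. If $\mu$ has a positive $C^\infty$ density, then the body has a $C^\infty$ boundary with positive curvature \cite{CY}. We call such a body \emph{smooth}.

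For a smooth function $f$ on $\Sp$, put $Df=\nabla f+fu$ and $Qf=\nabla^2f+fI$. Let $P$ be a smooth body with support function $h$. The boundary point with normal $u$ is $Dh(u)$, and $\sigma=S_{n-1}(P,\cdot)$ has density $\rho=\det Qh$. The linearized operator of $P$ is
\[
\cL f=\tr\big((Qh)^{-1}Qf\big)=\frac1\rho\,\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\det Q(h+tf).
\]
It is elliptic and symmetric in $L^2(\sigma)$, it does not change when $P$ is translated, and $\cL h=n-1$. Its kernel consists of the linear functions, and hence $\cL f=g$ is solvable whenever $g$ is orthogonal to these, see \cite{CY}.

\section{Estimates for the linearized Minkowski problem}\label{sec_lin}

In this section, $n\ge3$, and $P$ is a smooth body with $rB^n\subseteq P\subseteq RB^n$. The norms $\|\cdot\|_p$ refer to $\sigma$.

\begin{lemma}\label{lem_L2}
Let $f\in C^\infty(\Sp)$.
\begin{enumerate}[(i)]
\item There is a linear function $\ell$ with $\|f-\ell\|_2\le C\|\cL f\|_2$.
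\item We have $\|\nabla f\|_2\le C(\|f\|_2+\|\cL f\|_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $(n-1)\int f\dd\sigma=\int h\,\cL f\dd\sigma$, we may subtract a multiple of $h$ and assume that $\int f\dd\sigma=0$. Transfer $f$ to $\partial P$ by the Gauss map, and let $\psi$ be harmonic in $P$ with normal derivative $f$. Let $\II$ be the second fundamental form and $\nabla_\partial$ the gradient on $\partial P$. Reilly's formula \cite{Rei} gives
\begin{align*}
-\int_P|\nabla^2\psi|^2
&=\int_{\partial P}\big(f^2\tr\II-2\IP{\nabla_\partial f}{\nabla_\partial\psi}+\II(\nabla_\partial\psi,\nabla_\partial\psi)\big)\\
&\ge\int_{\partial P}\big(f^2\tr\II-\II^{-1}(\nabla_\partial f,\nabla_\partial f)\big)=\int f\,\cL f\dd\sigma .
\end{align*}
Let $a$ be the mean of $\nabla\psi$ over $P$, and let $\ell=\IP{a}{\cdot}$. By the divergence theorem and the Poincar\'e inequality for convex domains,
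\[
r\|f-\ell\|_2^2\le\int_P\dv\big(|\nabla\psi-a|^2x\big)\dd x\le C\int_P|\nabla^2\psi|^2\le-C\int(f-\ell)\,\cL f\dd\sigma .
\]
The Cauchy--Schwarz inequality yields (i).

(ii) Put $x=Dh$, $\eta=Df$, $q(\zeta)=R^2-|\zeta|^2$ and $Z(\zeta)=q(\zeta)\zeta$. For small $|t|$, let $I(t)$ be the integral of $\dv Z$ over the body with support function $h+tf$. Then
\begin{align*}
I(t)&=\int q(x+t\eta)\,(h+tf)\det Q(h+tf)\dd u,\\
I'(t)&=\int f\,(\dv Z)(x+t\eta)\det Q(h+tf)\dd u .
\end{align*}
The second formula shows that $|I''(0)|\le C\int|f|(|\eta|+|\cL f|)\dd\sigma$. The first gives
\[
I''(0)=\int\Big(-2h|\eta|^2-4f\IP{x}{\eta}+2\big(q(x)f-2h\IP{x}{\eta}\big)\cL f+q(x)hE\Big)\dd\sigma,
\]
where $E=(\cL f)^2-\tr\big(((Qh)^{-1}Qf)^2\big)$. The eigenvalues of $(Qh)^{-1}Qf$ are real, so $E\le(\cL f)^2$. As $q(x)\ge0$ and $h\ge r$, we obtain
\[
\|\eta\|_2^2\le C\|\eta\|_2(\|f\|_2+\|\cL f\|_2)+C(\|f\|_2+\|\cL f\|_2)^2,
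\]
and (ii) follows.
\end{proof}

The measure $\sigma$ need not satisfy a doubling condition. The next lemma serves as a substitute for one.

\begin{lemma}\label{lem_cap}
There is an $m_0=m_0(n,r,R)>0$ with the following property. If $F\in C^\infty(\Sp)$ satisfies $\cL F\ge-1$ on $\{F>0\}$, and $\sigma(\{F>0\})\le m\le m_0$, then
\[
F\le Cm^{1/d}\qquad\text{and}\qquad\sigma\big(\{F\ge\eps\}_t\big)\le C(t/\eps)^dm\quad\text{for }0<\eps\le t .
\]
\end{lemma}

\begin{proof}
We may assume that $\max F>0$. For $0<T\le T_0=r/(2\max F)$, let
\[
P_T=\{x\in P\mid\IP{x}{u}\le h(u)-TF(u)\text{ for all }u\in\Sp\}.
\]
Then $\frac r2B^n\subseteq P_T\subseteq P$. Consider a point $x\in\partial P_T$ in the interior of $P$. The nonnegative function $h-TF-\IP{x}{\cdot}$ vanishes at some $u$. There we have $F(u)>0$, $x=D(h-TF)(u)$ and $Q(h-TF)(u)\ge0$. By the inequality of arithmetic and geometric means,
\[
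\det Q(h-TF)(u)\le\big(1-T\cL F(u)/d\big)^d\rho(u)\le(1+T)^d\rho(u).
\]
By the area formula, the set of these points $x$ has area at most $(1+T)^dm$. The radial projection onto $\partial P$ maps this set onto $\partial P\setminus P_T$, with Lipschitz constant at most $C$. Hence
\begin{equation}\label{cut}
\sigma(\{h_{P_T}<h\})\le\Haus^d(\partial P\setminus P_T)\le C(1+T)^dm .
\end{equation}
For $T=T_0$, the set $\partial P\setminus P_T$ contains the curved boundary of a cap of $P$ of height $r/2$, and this has area at least $c$. Thus
\begin{equation}\label{T0}
(1+T_0)^dm\ge c .
\end{equation}
If $m_0$ is small, this gives $T_0\ge cm^{-1/d}$, which is the first assertion.

Now let $T=3Rt/\eps$. If $T\le T_0$, then $h-h_{P_T}$ is $2R$-Lipschitz and at least $3Rt$ on $\{F\ge\eps\}$. It is therefore positive on $\{F\ge\eps\}_t$, and \eqref{cut} gives the second assertion. If $T>T_0$, the assertion follows from \eqref{T0} and $\sigma(\Sp)\le C$.
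\end{proof}

Let $\sigma_h=h\sigma$ and $\cA v=\cL(hv)-(n-1)v$. The operator $\cA$ is elliptic, has no term of order zero, and is symmetric in $L^2(\sigma_h)$. In particular, $\int\cA v\dd\sigma_h=0$. We now spread out a probability density by repeated partial balayage, compare \cite{OSS}.

\begin{lemma}\label{lem_bal}
There is a $\lambda_0=\lambda_0(n,r,R)\ge1$ such that the following holds with $\lambda_j=2^j\lambda_0$. Let $0<\eps\le1$, and let $g\ge0$ be smooth with $\int g\dd\sigma_h=1$. Then there are smooth functions $v_0,\dots,v_J\ge0$ such that
\begin{enumerate}[(i)]
\item the sum $v=\sum_jv_j$ satisfies $0\le g+\cA v\le\lambda_0$ and $\int v\dd\sigma_h\le1/(2d)$;
\item $\|v_j\|_1\le C\lambda_j^{-1/d}$;
\item for each $j$, there is a Lipschitz function $f$, vanishing outside a closed set $A$, with
\[
\|hv_j-f\|_1\le C\eps,\qquad\|\nabla f\|_2\le C\lambda_j^{1/2},\qquad\sigma(A_t)\le C(t/\eps)^d\lambda_j^{-1}\quad(t\ge\eps).
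\]
\end{enumerate}
\end{lemma}

\begin{proof}
We require that $\lambda_0\ge1/\sigma_h(\Sp)$ and $\lambda_0\ge1/(rm_0)$. The constants below do not depend on the choice of $\lambda_0$.

Suppose first that $g\le2\lambda$ for some $\lambda\ge\lambda_0$. Put $\delta=\eps/\lambda$, and choose a smooth nondecreasing function $b$ with $b=0$ on $(-\infty,0]$ and $b=1$ on $[\delta,\infty)$. The equation
\[
-\cA w+\lambda b(w)=g
\]
has the subsolution $0$. A solution of $-\cA\bar w=g-1/\sigma_h(\Sp)$, increased by a constant so that $\bar w\ge\delta$, is a supersolution. Hence the equation has a smooth solution $w\ge0$. The function $g^*=g+\cA w=\lambda b(w)$ is again a smooth probability density for $\sigma_h$, and $g^*\le\lambda$.

Let $F=h(w-\delta)/(2\lambda)$. On $\{F>0\}$ we have $g^*=\lambda$, so $\sigma(\{F>0\})\le1/(r\lambda)$. Moreover,
\[
2\lambda\,\cL F=(n-1)(w-\delta)+g^*-g,
\]
so $\cL F\ge-1$ on $\{F>0\}$. Lemma~\ref{lem_cap} gives $w\le\delta+C\lambda^{1-1/d}\mathbf 1_{\{F>0\}}$. Thus $\|w\|_1\le C\lambda^{-1/d}$ and $\|w\|_2\le C\lambda^{1/2}$. Since also $\|g\|_2+\|g^*\|_2\le C\lambda^{1/2}$, Lemma~\ref{lem_L2}\,(ii) yields $\|\nabla F\|_2\le C\lambda^{-1/2}$. Put $f=2\lambda(F-\eps)_+$ and $A=\{F\ge\eps\}$. Then
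\[
0\le hw-f\le R\delta+2\lambda\eps\mathbf 1_{\{F>0\}} .
\]
Together with Lemma~\ref{lem_cap}, this shows that $w$ satisfies (ii) and (iii) with $\lambda$ in place of $\lambda_j$.

For general $g$, choose $J$ with $g\le2\lambda_J$. Apply the above step with $\lambda=\lambda_J,\dots,\lambda_0$, each time to the density produced by the previous step, and let $v_j$ be the solution at level $\lambda_j$. By (ii), $\int v\dd\sigma_h\le C\lambda_0^{-1/d}$. So (i) holds if $\lambda_0$ is large enough.
\end{proof}

In dimension three, there is an estimate in terms of $\|\cL G\|_1$ that makes it unnecessary to treat the levels $\lambda_j$ one at a time.

\begin{lemma}\label{lem_three}
Let $n=3$ and $0<\eps\le1$. If $G\ge0$ is smooth and $\|G\|_1+\|\cL G\|_1\le1$, then
\begin{equation}\label{three}
\iint|G(u_1)-G(u_2)|\,\frac{\sqrt{\rho(u_1)\rho(u_2)}}{\eps^2(1+\vartheta(u_1,u_2)/\eps)^4}\dd u_1\dd u_2\le C\eps .
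\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: slices.} Fix $e\in S^2$, and let $\nu(\beta)$, $\beta\in\R/2\pi\mathbb Z$, parametrize the unit circle of $e^\perp$ by arc length. For $X\in\R$, put $\xi=(1+X^2)^{1/2}$ and $u=(Xe+\nu(\beta))/\xi$. For a function $f$ on $S^2$, write $\hat f(X,\beta)=\xi f(u)$. In these coordinates, $\rho=\det Qh$ becomes
\begin{equation}\label{MAcyl}
m:=\rho\,\xi^{-4}=\hat h_{XX}(\hat h_{\beta\beta}+\hat h-X\hat h_X)-\hat h_{X\beta}^2 .
\end{equation}
The height $y=\hat h_X=\IP{Dh(u)}{e}$ increases strictly with $X$. It runs through the interval $Y=(-h(-e),h(e))$, of length at most $2R$. We use $(y,\beta)$ as coordinates and put $\tilde f(y,\beta)=\hat f(X(y,\beta),\beta)$. The function $H=\tilde h-Xy$ satisfies $H_y=-X$, and \eqref{MAcyl} reads $H_{\beta\beta}+H=mX_y$.

Replace $h$ by $h+tf$ and differentiate at $t=0$, keeping $(y,\beta)$ fixed. The derivatives of $H$, $X$ and $m$ are $\tilde f$, $-\tilde f_y$ and $m\cL f-m_X\tilde f_y$. Hence
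\[
\cD\tilde f:=\tilde f_{\beta\beta}+\tilde f+(m\tilde f_y)_y=mX_y\,\cL f .
\]
Taking $f=\IP{e}{\cdot}$ gives $\cD X=0$. Since $mX_y\dd y\dd\beta=\xi^{-1}\dd\sigma$, we also have $\iint|\cD\tilde G|\dd y\dd\beta\le1$.

As $P$ is smooth, $\hat h_{XX}$ lies between two positive multiples of $\xi^{-3}$. Further, $\hat G_X$ is bounded. So, with constants that may depend on $P$ and $G$,
\begin{equation}\label{ends}
mX_y=O(1/\xi),\qquad m\tilde G_y=O(1/\xi),\qquad\tilde G=O(\xi),\qquad\iint\xi\dd y\dd\beta<\infty .
\end{equation}
These bounds will only be used to discard boundary terms. In particular, $\iint\tilde G\dd y\dd\beta=\iint\cD\tilde G\dd y\dd\beta\le1$.

\emph{Step 2: pairs of points.} Consider the set of all $(y_1,y_2,\beta)$ with $y_1<y_2$ in $Y$. An index $i$ indicates evaluation at $(y_i,\beta)$. Let
\[
\cT=\partial_\beta^2+1+\partial_{y_1}m_1\partial_{y_1}+\partial_{y_2}m_2\partial_{y_2},\qquad W=\tilde G_2-\tilde G_1,\qquad V=X_2-X_1>0 .
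\]
Then $\cT W=(\cD\tilde G)_2-(\cD\tilde G)_1$ and $\cT V=0$. By Step 1, the integrals of $|W|$ and $|\cT W|$ are at most $C$.

For $\delta>0$, put $B=(W^2+\delta^2)^{1/2}-\delta$. By the chain rule and convexity,
\[
\cT B\ge-|\cT W|-\delta .
\]
Let $\psi(t)=\frac\eps2\big(1-(1+t/\eps)^{-1}\big)$. Then $0\le\psi\le\eps/2$, $\psi'\ge0$ and $-\psi''(t)=\eps^{-1}(1+t/\eps)^{-3}$. Hence
\[
\cT\psi(V)\le\psi''(V)\,\Gamma+\psi(V),\qquad\Gamma=m_1(X_y)_1^2+m_2(X_y)_2^2 .
\]
Apply Green's identity to $B$ and $\psi(V)$ on the subset where $y_1$ and $y_2$ have distance at least $\zeta$ from the endpoints of $Y$. Both functions vanish on the face $y_1=y_2$, so this face does not contribute. On the face where $y_2$ is constant, \eqref{ends} shows that the boundary integrand is $O(\xi_1\psi'(V)+1/\xi_2)$. It is dominated by a multiple of $\xi_1$, and it tends to zero pointwise as $\zeta\to0$, because $X_2\to\infty$. The remaining face is treated in the same way. Letting $\zeta\to0$, we get
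\[
\int B\,(-\psi''(V))\,\Gamma\le\int\psi(V)\big(B+|\cT W|+\delta\big)\le C\eps(1+\delta).
\]
Let $\delta\to0$ and use $\Gamma\ge2\sqrt{m_1m_2}\,(X_y)_1(X_y)_2$. This gives
\begin{equation}\label{meridian}
\iiint_{X_1<X_2}|\hat G_2-\hat G_1|\,\frac{\sqrt{m_1m_2}}{\eps(1+(X_2-X_1)/\eps)^3}\dd X_1\dd X_2\dd\beta\le C\eps .
\end{equation}

\emph{Step 3: averaging over $e$.} Restrict \eqref{meridian} to $X_1=\tan\alpha$ and $X_2=\tan(\alpha+t)$, where $-\pi/4\le\alpha\le0\le t\le\pi/4$. In this range, $m_i\ge\rho_i/4$, $X_2-X_1\le2t$, and
\[
|G_2-G_1|\le|\hat G_2-\hat G_1|+Ct\min(G_1,G_2).
\]
Note also that $\min(G_1,G_2)\sqrt{\rho_1\rho_2}\le G_1\rho_1+G_2\rho_2$. If $e$ and $\beta$ are uniformly distributed, then $(u_1,u_2)$ is uniformly distributed among the pairs at angle $t$. Let $\Omega(t)$ be the mean of $|G_2-G_1|\sqrt{\rho_1\rho_2}$ over these pairs. Averaging over $e$, we obtain
\[
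\int_0^{\pi/4}\frac{\Omega(t)\dd t}{\eps(1+t/\eps)^3}\le C\eps+C\|G\|_1\int_0^{\pi/4}\frac{t\dd t}{\eps(1+t/\eps)^3}\le C\eps .
\]
Since $\eps^{-2}(1+t/\eps)^{-4}\sin t\le\eps^{-1}(1+t/\eps)^{-3}$, this bounds the part of \eqref{three} where $\vartheta\le\pi/4$.

The remaining part is at most $C\eps^2\int G\sqrt\rho\dd u\int\sqrt\rho\dd u$. Now $2\sqrt\rho\le\tr Qh=\rho\,\cL1$, so
\[
2\int G\sqrt\rho\dd u\le\int G\,\cL1\dd\sigma=\int\cL G\dd\sigma\le1 .
\]
As $\int\sqrt\rho\dd u\le C$, the proof is complete.
\end{proof}

\section{Stability results}\label{sec_stab}

For $M\in\mathbb N$, define the kernel
\[
k_M(u,z)=c_M\Big(\sum_{i=1}^M\frac{\sin^2(i\vartheta/2)}{\sin^2(\vartheta/2)}\Big)^{n+1},\qquad\vartheta=\vartheta(u,z),
\]
where $c_M$ is chosen so that $\int k_M(u,z)\dd u=1$. It is a polynomial in $\IP{u}{z}$ of degree $(n+1)(M-1)$. Since $\sum_{i=1}^M\sin^2(i\vartheta/2)\asymp M\min(1,M^2\vartheta^2)$ on $[0,\pi]$, we have
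\begin{equation}\label{kernel}
k_M\asymp k_{2M}\asymp\kappa:=\eps^{-d}(1+\vartheta/\eps)^{-2d-4},\qquad\eps=1/M .
\end{equation}

Let $K\in\K^n(r,R)$ and $\mu=S_{n-1}(K,\cdot)$, and put $\rho_M(u)=\int k_M(u,z)\,\mu(\mathrm dz)$. This density is smooth and positive, and it has centroid $0$ by the Funk--Hecke theorem. So it is the density of the surface area measure of a smooth body $K_M$. By \eqref{kernel}, the second moments of $\rho_M$ and $\mu$ differ by at most $C/M$. Hence there is an $M_0=M_0(n,r,R)\ge2$ such that all $\rho_M$ with $M\ge M_0$, and their convex combinations, satisfy \eqref{nondeg} with $a=C$. After a translation, the results of Section~\ref{sec_lin} apply to the corresponding bodies, with constants depending only on $n,r,R$.

\begin{lemma}\label{lem_step}
Let $n\ge3$, $M\ge M_0$ and $0\le t\le1$. Let $P$ be the body with density $\rho=(1-t)\rho_M+t\rho_{2M}$, and put $\theta=(\rho_{2M}-\rho_M)/\rho$. If $\cL\phi=\theta$, then there is a linear function $\ell$ with $\|\phi-\ell\|_\infty\le C\Lambda_n(M)$.
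\end{lemma}

\begin{proof}
Let $\eps=1/M$. By \eqref{kernel}, $\rho\asymp\int\kappa(\cdot,z)\,\mu(\mathrm dz)$ and $|\theta|\le C$.

\emph{Step 1.} We show that a Lipschitz function $f$ that vanishes outside a closed set $A$ satisfies
\begin{equation}\label{test}
\Big|\int f\theta\dd\sigma\Big|\le C\eps\,\|\nabla f\|_2\Big(\sum_{i\ge1}2^{-(d+2)i}\sigma(A_{2^i\eps})\Big)^{1/2}.
\end{equation}
Regard the kernels as functions of the angle, and let
\[
E(\vartheta)=\int_0^\vartheta(k_{2M}-k_M)(\alpha)\sin^{d-1}\alpha\dd\alpha=-\int_\vartheta^\pi(k_{2M}-k_M)(\alpha)\sin^{d-1}\alpha\dd\alpha .
\]
The first expression for $\vartheta\le\eps$ and the second for $\vartheta>\eps$ give $|E(\vartheta)|\le C\vartheta\kappa(\vartheta)\sin^{d-1}\vartheta$. We integrate by parts in polar coordinates about $z$, and then integrate with respect to $\mu(\mathrm dz)$. This yields
\[
\Big|\int f\theta\dd\sigma\Big|\le C\iint_A|\nabla f|\,\vartheta\kappa\dd u\,\mu(\mathrm dz)\le C\|\nabla f\|_2\Big(\iint_A\vartheta^2\kappa\dd u\,\mu(\mathrm dz)\Big)^{1/2}.
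\]
Here $\int_A\vartheta^2\kappa\dd u\le C\eps^2(1+\vartheta(z,A)/\eps)^{-d-2}$. Moreover, $\mu(A_a)\le C\sigma(A_{2a})$ for $a\ge\eps$, since $\kappa(\cdot,z)$ has mass at least $c$ within distance $\eps$ of $z$. A dyadic decomposition of the range of $\vartheta(z,A)$ gives \eqref{test}.

\emph{Step 2.} Subtracting a linear function, we may assume that $\phi$ is orthogonal in $L^2(\sigma)$ to all linear functions. By Lemma~\ref{lem_L2}, there is an $F$ with $\cL F=\phi$ and $\|\nabla F\|_2\le C\|\phi\|_2$. By \eqref{test} with $A=\Sp$,
\[
\|\phi\|_2^2=\int F\theta\dd\sigma\le C\eps\|\phi\|_2 .
\]
Thus $\|\phi\|_1\le C\eps$.

Let $g$ be a smooth probability density for $\sigma_h$. Take $v=\sum_jv_j$ from Lemma~\ref{lem_bal}, and put $G=hv$, $g_0=g+\cA v$ and $\varphi=\phi/h$. Since $\int\phi\,\cL G\dd\sigma=\int G\theta\dd\sigma$, we have
\[
\int\varphi g\dd\sigma_h=\int\varphi g_0\dd\sigma_h+(n-1)\int\varphi v\dd\sigma_h-\int G\theta\dd\sigma .
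\]
By Lemma~\ref{lem_bal}\,(i), the first two terms on the right are bounded in absolute value by $\lambda_0\|\phi\|_1\le C\eps$ and $\frac12\|\varphi\|_\infty$. The supremum over $g$ of the absolute value of the left side is $\|\varphi\|_\infty$. It therefore suffices to show that
\begin{equation}\label{goal}
\Big|\int G\theta\dd\sigma\Big|\le C\Lambda_n(M).
\end{equation}

\emph{Step 3: $n\ge4$.} Take $f$ and $A$ from Lemma~\ref{lem_bal}\,(iii). The sum in \eqref{test} is then at most $C/\lambda_j$, so $|\int f\theta\dd\sigma|\le C\eps$. Hence $|\int hv_j\theta\dd\sigma|\le C\eps$. By Lemma~\ref{lem_bal}\,(ii), this integral is also at most $C2^{-j/d}$. Consequently,
\[
\Big|\int G\theta\dd\sigma\Big|\le C\sum_{j\ge0}\min(\eps,2^{-j/d})\le C\eps\log(1/\eps).
\]

\emph{Step 4: $n=3$.} The function $p(u_1,u_2)=\int k_M(u_1,z)k_{2M}(u_2,z)\,\mu(\mathrm dz)$ has marginals $\rho_M$ and $\rho_{2M}$. So
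\[
\int G\theta\dd\sigma=\iint\big(G(u_2)-G(u_1)\big)p(u_1,u_2)\dd u_1\dd u_2 .
\]
By the triangle inequality, $\sqrt{\kappa(u_1,z)\kappa(u_2,z)}\le\eps^{-2}(1+\vartheta(u_1,u_2)/\eps)^{-4}$. The Cauchy--Schwarz inequality now gives
\[
p(u_1,u_2)\le C\eps^{-2}(1+\vartheta(u_1,u_2)/\eps)^{-4}\sqrt{\rho(u_1)\rho(u_2)} .
\]
Further, $G\ge0$ and $\cL G=2v+g_0-g$, so $\|G\|_1+\|\cL G\|_1\le C$. Thus \eqref{goal} follows from Lemma~\ref{lem_three}.
\end{proof}

\begin{proposition}\label{prop_smooth}
If $K\in\K^n(r,R)$ and $M\ge M_0$, then $\delta^t(K,K_M)\le C\Lambda_n(M)$.
\end{proposition}

\begin{proof}
We may assume that $K\subseteq RB^n$. For $n=2$, the relation $\mu=h_K''+h_K$ is linear, so a translate of $K_M$ has support function $\int k_M(\cdot,z)h_K(z)\dd z$. As $h_K$ is $R$-Lipschitz, the assertion follows from \eqref{kernel}.

Let $n\ge3$. For $0\le t\le1$, let $h_t$ be the support function of the body with density $(1-t)\rho_M+t\rho_{2M}$, translated so that $h_t$ is orthogonal to the linear functions in $L^2(\mathrm du)$. The derivative of the map $h\mapsto\det Qh$ is $\rho\cL$. For $0<\alpha<1$, this is an isomorphism between the subspaces of $C^{2,\alpha}$ and $C^\alpha$ that are orthogonal to the linear functions in $L^2(\mathrm du)$. By the inverse function theorem and uniqueness, $t\mapsto h_t$ is continuously differentiable, and $\phi=\partial_th_t$ solves the equation of Lemma~\ref{lem_step}.

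The projection onto the linear functions in $L^2(\mathrm du)$ is bounded in the supremum norm. Hence the lemma gives $\|\partial_th_t\|_\infty\le C\Lambda_n(M)$, and so $\delta^t(K_M,K_{2M})\le C\Lambda_n(M)$. Finally, $\rho_{2^jM}\dd u\to\mu$ weakly as $j\to\infty$. Therefore
\[
\delta^t(K,K_M)\le C\sum_{j\ge0}\Lambda_n(2^jM)\le C\Lambda_n(M).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm_main}
Let $n\ge2$, $s\ge2$ and $K,L\in\K^n(r,R)$. If $\Phi^j_{n-1}(K)=\Phi^j_{n-1}(L)$ for $0\le j\le s$, then
\[
\delta^t(K,L)\le C(n,r,R)\cdot\begin{cases}s^{-1},&n=2,3,\\ s^{-1}\log s,&n\ge4.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $M=\lfloor s/(n+1)\rfloor+1$. Since $\delta^t(K,L)\le R$, we may assume that $M\ge M_0$. The kernel $k_M$ has degree at most $s$, so $K_M$ and $L_M$ have the same surface area measure. They are therefore translates, and Proposition~\ref{prop_smooth} gives the assertion.
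\end{proof}

For inexact data, we use in addition the following result \cite[Thm.~1.1]{BMR}. If the surface area measures $\mu,\nu$ of two convex bodies are probability measures, and the integrals of $|\IP{\cdot}{e}|$ with respect to both are at least $a>0$ for all $e\in\Sp$, then the translative Hausdorff distance of the bodies is at most
\[
C(n,a)\,\sup_{N\subseteq B^n}\Big|\int h_N\dd(\mu-\nu)\Big|^{1/(n-1)},
\]
where $N$ ranges over convex bodies.

\begin{theorem}\label{thm_noise}
For $K,L\in\K^n(r,R)$ and $s\ge2$,
\[
\delta^t(K,L)\le C(n,r,R)\Big(\Lambda_n(s)+\big|\psi^s_{n-1}(K)-\psi^s_{n-1}(L)\big|^{1/(n-1)}\Big).
\]
\end{theorem}

\begin{proof}
Let $\Delta=|\psi^s_{n-1}(K)-\psi^s_{n-1}(L)|$, and choose $M$ as in the previous proof. We may assume that $\Delta\le1$ and $M\ge M_0$. Integration against $k_M$ multiplies the spherical harmonics of each degree by a number of modulus at most $1$, and by $0$ if the degree exceeds $s$. So the densities of $K_M$ and $L_M$ differ by at most $\Delta$ in $L^2(\mathrm du)$, and by at most $C\Delta$ in $L^1(\mathrm du)$. Rescale both bodies to surface area $1$. The two scaling factors differ by at most $C\Delta$, so the cited result gives $\delta^t(K_M,L_M)\le C\Delta^{1/(n-1)}$. Now apply Proposition~\ref{prop_smooth}.
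\end{proof}

\section{Optimality of the rates}\label{sec_opt}

The main example is four-dimensional. It consists of two bodies whose surface area measures differ only by a redistribution of mass along certain great circles. The redistribution is provided by the following lemma. In the lemma and in Proposition~\ref{prop_four}, all constants are absolute. Let $\tau$ be the measure on $[-1,1]$ with density $(s+1)(1+s|X|)^{-2}$. Its total mass is $2$.

\begin{lemma}\label{lem_atom}
There is a $c_0>0$ such that, for all $s\ge2$ and $b\in[1,3]$, some measure $\tau^b\ge c_0\delta_0$ on $[-1,1]$ satisfies
\begin{equation}\label{match}
\int q\big(\arctan(X/b)\big)\sqrt{X^2+b^2}\,(\tau^b-\tau)(\mathrm dX)=0
\end{equation}
for all trigonometric polynomials $q$ of degree at most $s$. The total mass of $\tau^b$ is $2$.
\end{lemma}

\begin{proof}
Put $\alpha=\arctan(X/b)$, $\alpha_0=\arctan(1/b)$ and $x=\sin(\alpha/2)/\sin(\alpha_0/2)$. The map $X\mapsto x$ is an odd bijection of $[-1,1]$, and it is bi-Lipschitz uniformly in $b$. If $q$ is even, then $q(\alpha)=p(x)$ for a polynomial $p$ of degree at most $2s$. With the Chebyshev polynomial $T_{2s+1}$, let
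\[
U(x)=\Big(\frac{T_{2s+1}(x)}{(2s+1)x}\Big)^2 .
\]
Then $U(0)=1$ and $0\le U(x)\le C(1+s|x|)^{-2}$ on $[-1,1]$. The trigonometric polynomial $(pU)(\cos t)\sin t$ has degree at most $6s+1$. So its value at $\pi/2$ is bounded by $Cs$ times its $L^1$ norm, which gives
\[
b\,|q(0)|\le Cs\int_{-1}^1|p|\,U\dd x\le C_1\int|q(\alpha)|\sqrt{X^2+b^2}\,\tau(\mathrm dX).
\]
By the Hahn--Banach theorem, there is a function $g$ with $|g|\le C_1$ and
\[
b\,q(0)=\int q(\alpha)\sqrt{X^2+b^2}\,g(X)\,\tau(\mathrm dX)
\]
for all such even $q$. We may take $g$ to be even, and then the identity holds for odd $q$ as well. Put $c_0=1/C_1$ and $\tau^b=(1-c_0g)\tau+c_0\delta_0$. The statement on the total mass is the case $q=\cos$ of \eqref{match}.
\end{proof}

\begin{proposition}\label{prop_four}
There are $0<r<R$ and $c>0$ such that, for all large $s$, two bodies $K,L\in\K^4(r,R)$ have the same surface tensors up to rank $s$ and satisfy $\delta^t(K,L)\ge cs^{-1}\log s$.
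\end{proposition}

\begin{proof}
\emph{The bodies.} Write the points of $\R^4$ as $(y,w,z)\in\R\times\R^2\times\R$. Let $\chi$ be the even concave function on $[-1,1]$ with $\chi(0)=0$ for which $-\chi'$ maps Lebesgue measure to $\tau$. Then $|\chi'|\le1$. Let $\gamma\in(0,1)$ be a small constant, to be fixed below. Put $J=\lfloor\log_2s\rfloor-1$ and $p_k=2-\gamma(2^{k+1}-2)/s\in[1,2]$ for $0\le k\le J$. Define
\[
L=\Big\{(y,w,z)\Bigm||y|\le1,\ 0\le z\le\chi(y)+\min_{0\le k\le J}\big(4-k\gamma/s-p_k|w|\big)\Big\}.
\]
This body is uniformly bounded and contains the ball of radius $1/2$ about $o=(0,0,1)$. For $1\le k<J$, the minimum is attained by the $k$th term on the annulus $2^{-k-1}\le|w|\le2^{-k}$. For $k=J$, the annulus is replaced by the disc $|w|\le2^{-J}$.

Describe the upper boundary of a convex body as a graph $z=\Phi(y,w)$. We call the image of Lebesgue measure under $-\nabla\Phi$ the \emph{slope measure} of the body. The surface area measure on the open upper hemisphere is obtained by weighting the slope measure with $|(X,p,1)|$ and mapping $(X,p)\in\R\times\R^2$ to $(X,p,1)/|(X,p,1)|$. The slope measure of $L$ is concentrated on the sets $\{|p|=p_k\}$. For $1\le k<J$, its restriction to $\{|p|=p_k\}$ is the product of $\frac34\pi4^{-k}\tau$ and the uniform distribution on the circle.

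For every odd $k<J$, replace the factor $\tau$ by $\tau^{b_k}$, where $b_k=(1+p_k^2)^{1/2}$. Leave the rest of $S_3(L,\cdot)$ unchanged. For fixed $p$ with $|p|=p_k$, a polynomial of degree at most $s$ in the unit normal is a trigonometric polynomial of degree at most $s$ in $\arctan(X/b_k)$. So by \eqref{match}, the moments up to order $s$ are preserved. By Minkowski's theorem and \eqref{nondeg}, the new measure is the surface area measure of a body $K$, and $K,L\in\K^4(r,R)$ with absolute $r,R$.

Let $\eta=\delta^t(K,L)$. We may assume that $\eta\le1/4$. By uniqueness, a translate of $K$ is invariant under the rotations of $w$. The set of optimal translations of this translate is convex and invariant under these rotations, so it contains a fixed point. We can therefore assume that $K$ is invariant and that $\delta(K,L)=\eta$.

\emph{The slices of $K$.} Let $Y$ be the projection of $K$ onto the $y$-axis, so that $|Y|\le2+2\eta$. The functions
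\[
a_k(y)=\max\{z+p_kw_1\mid(y,w,z)\in K\}
\]
are concave on $Y$, and $a_{k-1}\ge a_k$. For almost all $y$, the upper boundary of $K$ is a concave, piecewise linear function of $|w|$. It has slope $-p_k$ for $\varrho_{k+1}(y)<|w|<\varrho_k(y)$, where $0=\varrho_{J+1}\le\varrho_J\le\dots\le\varrho_0$. On this annulus it equals $a_k(y)-p_k|w|$, and its $y$-derivative is $a_k'(y)$ almost everywhere.

Put $f_k=2^k\varrho_k$. We have $a_{k-1}-a_k=(p_{k-1}-p_k)\varrho_k$, and the slope measures of $K$ and $L$ give the same mass to $\{|p|\le p_k\}$. Hence
\begin{equation}\label{fk}
a_{k-1}-a_k=\frac\gamma s\,f_k\quad\text{a.e.},\qquad\int_Yf_k^2\dd y=2\qquad(1\le k\le J).
\end{equation}
Moreover, for $1\le k<J$, the function $-a_k'$ maps the measure $(f_k^2-f_{k+1}^2/4)\dd y$ to $\frac34\tau$ if $k$ is even, and to $\frac34\tau^{b_k}$ if $k$ is odd.

Let $e_k$ be the norm of $f_k-1$ in $L^2(Y)$. We claim that, if $\gamma$ and $c_1>0$ are small enough, then
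\begin{equation}\label{claim}
e_{k-1}+e_k\ge c_1\qquad\text{for odd $k$ with }3\le k<J .
\end{equation}
Suppose that this fails for some $k$. Since $\tau^{b_k}\ge c_0\delta_0$, there is an interval $I$ on which $a_k$ is constant and for which $\int_If_k^2\dd y\ge3c_0/4$. For small $c_1$, this implies that $|I|\ge c_0/2$. On $I$, the function $a_{k-1}-a_k$ is concave and nonnegative, and by \eqref{fk} its integral is at most $C\gamma/s$. Hence $|a_{k-1}'|\le C\gamma/s$ on the middle third $I'$ of $I$. As $k-1$ is even, we obtain
\[
\frac{c_0}8-Cc_1\le\int_{I'}\Big(f_{k-1}^2-\frac{f_k^2}4\Big)\dd y\le\frac34\,\tau\big([-C\gamma/s,C\gamma/s]\big)\le C\gamma .
\]
The constants here do not depend on $\gamma$ or $c_1$, so this is impossible when both are small. This proves \eqref{claim}, and we now fix $\gamma$ and $c_1$.

\emph{The distance.} By \eqref{fk},
\[
\int_Yf_k\dd y=\tfrac12(2+|Y|-e_k^2)\le2+\eta-\tfrac12e_k^2 .
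\]
Summing over $k$ and using \eqref{claim}, we find for large $s$ that
\begin{equation}\label{up}
\int_Y(a_0-a_J)\dd y\le\frac{\gamma J}s\,(2+\eta-c_2)
\end{equation}
with some $c_2>0$. On the other hand, comparison of support functions shows that
\[
o+(1-2\eta)(L-o)\subseteq K\subseteq o+(1+2\eta)(L-o).
\]
For $L$, the function corresponding to $a_k$ is $\chi+4-k\gamma/s$, which is bounded and $1$-Lipschitz. So $|a_k(y)-\chi(y)-4+k\gamma/s|\le C\eta$ for $|y|\le1-2\eta$. Since $a_0\ge a_J$ on all of $Y$, and $\gamma J/s\le1$, it follows that
\[
\int_Y(a_0-a_J)\dd y\ge\frac{2\gamma J}s-C\eta .
\]
Together with \eqref{up}, this gives $\eta\ge cJ/s$.
\end{proof}

\begin{theorem}\label{thm_lower}
For every $n\ge2$, there are $0<r<R$ and $c>0$, depending only on $n$, with the following property. For every $s\ge2$, there are $K,L\in\K^n(r,R)$ with the same surface tensors up to rank $s$ and
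\[
\delta^t(K,L)\ge c\,\Lambda_n(s).
\]
\end{theorem}

\begin{proof}
A pair for one value of $s$ serves for all smaller values, so it suffices to consider large $s$. For $n=4$, the assertion is then Proposition~\ref{prop_four}.

Let $n=2$. Put $N=\lfloor s/2\rfloor$, and let $f(t)=\sum_{|j|\le N}(1-\frac{|j|}{N+1})e^{2\mathrm ijt}$ be the Fej\'er kernel at $2t$. The densities $1+f(t)(1\pm\cos4st)$ are $\pi$-periodic and satisfy \eqref{nondeg} uniformly in $s$. They define origin-symmetric bodies $K$ and $L$. The Fourier coefficients of $f(t)\cos4st$ are nonnegative, have sum $f(0)\ge s/2$, and vanish unless the frequency has modulus between $3s$ and $5s$. So the moments agree up to order $s$. Solving $(h_K-h_L)''+(h_K-h_L)=2f(t)\cos4st$ by Fourier series gives
\[
|h_K(0)-h_L(0)|\ge\frac{2f(0)}{25s^2}\ge\frac1{25s}.
\]
By symmetry, a translation cannot decrease the Hausdorff distance, so $\delta^t(K,L)\ge1/(25s)$.

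It remains to pass from dimension $n$ to $n+1$. Given $K\in\K^n(r,R)$, let $\lambda_K=V_n(K)^{-1/n}$, where $V_n$ is the volume, and put $K^+=\lambda_KK\times[0,\lambda_K^{1-n}]$. The surface area measure of $K^+$ is $S_{n-1}(K,\cdot)+\delta_{e_{n+1}}+\delta_{-e_{n+1}}$. Thus $K^+$ and $L^+$ have the same surface tensors up to rank $s$ whenever $K$ and $L$ do, and their inradii and circumradii are uniformly controlled. Let $\eta=\delta^t(K^+,L^+)$. Projecting onto the two factors gives $|\lambda_K-\lambda_L|\le C\eta$ and $\delta^t(\lambda_KK,\lambda_LL)\le\eta$. Hence $\delta^t(K,L)\le C\eta$. So the case $n=3$ follows from $n=2$, and the cases $n\ge5$ follow from $n=4$.
\end{proof}

By scaling, the lower bound holds in $\K^n(r,R)$ whenever $R/r$ exceeds a constant depending on $n$. We make no claim about lower bounds when $R/r$ is close to $1$.

\section{Consistency of the reconstruction algorithms}\label{sec_rec}

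Let $K_0$ be a convex body with nonempty interior. Algorithm Surface Tensor in \cite[Sec.~5.1]{Kou} returns a polytope that has the same surface tensors as $K_0$ up to rank $s$. The following corollary sharpens \cite[Thm.~5.5]{Kou}.

\begin{corollary}\label{cor_exact}
If a convex body $K$ has the same surface tensors as $K_0$ up to rank $s\ge2$, then $\delta^t(K_0,K)\le C\Lambda_n(s)$, where $C$ depends only on $n$ and $\Phi^2_{n-1}(K_0)$.
\end{corollary}

\begin{proof}
The tensor of rank $2$ determines an admissible constant $a$ in \eqref{nondeg} for both bodies. Now apply Theorem~\ref{thm_main}.
\end{proof}

No procedure based on the same data has a worst-case error of smaller order, since it receives the same input from the two bodies in Theorem~\ref{thm_lower}. Corollary~\ref{cor_exact} with $K_0=B^n$ also applies to the polytopes of spherical designs of strength $s$ considered in \cite{An}. It improves the bound $O(s^{-1/(n-1)})$ obtained there to $O(\Lambda_n(s))$.

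The least squares algorithm in \cite[Sec.~6.1]{Kou} starts from measurements $\psi^s_{n-1}(K_0)+\epsilon_s$, where $\epsilon_s$ is a random vector with mean zero. It returns a body $K$ that minimizes $|\psi^s_{n-1}(K_0)+\epsilon_s-\psi^s_{n-1}(K)|$, if there is one.

\begin{corollary}
There are $c,C>0$, depending only on $K_0$, such that for $s\ge2$ and $|\epsilon_s|<c$ a minimizer exists, and every minimizer $K$ satisfies
\[
\delta^t(K_0,K)\le C\big(\Lambda_n(s)+|\epsilon_s|^{1/(n-1)}\big).
\]
Suppose that the components of $\epsilon_s$ have variance at most $b_s$. Then the algorithm is consistent in probability if $b_s=o(s^{-(n-1)})$, and almost surely if $b_s=O(s^{-n-\eps})$ for some $\eps>0$.
\end{corollary}

\begin{proof}
By \cite[Lemmas~6.2 and~6.3]{Kou}, if $|\epsilon_s|<c$, then minimizers exist and belong to a class $\K^n(r,R)$ that depends only on $K_0$. Comparison with $K_0$ shows that a minimizer satisfies $|\psi^s_{n-1}(K)-\psi^s_{n-1}(K_0)|\le2|\epsilon_s|$. So the bound follows from Theorem~\ref{thm_noise}.

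The vector $\epsilon_s$ has $O(s^{n-1})$ components, so $\mathbb E|\epsilon_s|^2=O(s^{n-1}b_s)$. This tends to zero under the first assumption and is summable under the second. Hence $|\epsilon_s|\to0$ in probability and almost surely, respectively.
\end{proof}

For comparison, the conditions in \cite[Thms.~6.5 and~6.4]{Kou} are $b_s=O(s^{-(2n-2+\eps)})$ and $b_s=O(s^{-(2n-1+\eps)})$, respectively. We do not claim that our conditions on the noise are optimal.

\begin{thebibliography}{99}

\bibitem{AM} H.~Abdallah and Q.~M\'erigot. On the reconstruction of convex sets from random normal measurements. {\em Discrete Comput. Geom.}, 53:569--586, 2015.

\bibitem{An} C.~An. Minkowski polytopes of spherical designs: high-order isotropy and quantitative sphericity. arXiv:2608.11570, 2026.

\bibitem{Bae} A.~Baernstein~II. Integral means, univalent functions and circular symmetrization. {\em Acta Math.}, 133:139--169, 1974.

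\bibitem{BMR} K.~B\"or\"oczky, J.~M. Machado, and J.~P.~G. Ramos. Quantitative stability for Minkowski's problem. arXiv:2603.17726, 2026.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau. On the regularity of the solution of the $n$-dimensional Minkowski problem. {\em Comm. Pure Appl. Math.}, 29:495--516, 1976.

\bibitem{HS} D.~Hug and R.~Schneider. Stability results involving surface area measures of convex bodies. {\em Rend. Circ. Mat. Palermo (2) Suppl.}, 70:21--51, 2002.

\bibitem{KM} A.~V. Kolesnikov and E.~Milman. Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds. {\em Amer. J. Math.}, 140:1147--1185, 2018.

\bibitem{Kou} A.~Kousholt. Reconstruction of $n$-dimensional convex bodies from surface tensors. arXiv:1606.08240, 2016.

\bibitem{KK} A.~Kousholt and M.~Kiderlen. Reconstruction of convex bodies from surface tensors. {\em Adv. Appl. Math.}, 76:1--33, 2016.

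\bibitem{Kru} S.~N. Kruzhkov. First order quasilinear equations in several independent variables. {\em Math. USSR Sb.}, 10:217--243, 1970.

\bibitem{LM} C.~Letrouit and T.~Manole. Sharp stability of Brenier potentials and its link to Poincar\'e inequalities. arXiv:2610.37659, 2026.

\bibitem{OAI} OpenAI. Sharp one-third stability of Brenier maps. Preprint, github.com/openai/math, 2026.

\bibitem{OSS} Y.~Ouyang, D.~Spector, and C.~B. Stockdale. A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068, 2026.

\bibitem{Rei} R.~C. Reilly. Applications of the Hessian operator in a Riemannian manifold. {\em Indiana Univ. Math. J.}, 26:459--472, 1977.

\bibitem{Sch} R.~Schneider. {\em Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, Cambridge, second edition, 2014.

\bibitem{SvH} Y.~Shenfeld and R.~van Handel. The extremals of Minkowski's quadratic inequality. {\em Duke Math. J.}, 171:957--1027, 2022.

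\bibitem{WZ} L.~Wang and B.~Zhou. Interior $C^{1,\alpha}$ estimates for the linearized Monge--Amp\`ere equation in two dimensions. arXiv:2608.22180, 2026.

\end{thebibliography}

\end{document}
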